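\documentclass[11pt]{article}

\usepackage{paralist, amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\uc}{uc}
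\DeclareMathOperator{\huc}{huc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lcm}{lcm}

\title{Ulrich bundles of small rank on Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We construct Ulrich bundles of rank $(n!)^{1/2+o(1)}$ on the $d$th
  Veronese embedding of $\P^n$ in characteristic 0, for every fixed
  $d$ and more generally whenever $\log d = o(\log^2 n)$. Earlier
  constructions have rank $n!$ up to an exponential factor, or larger.
  Our bundles are direct images of irreducible homogeneous bundles on
  products of flag varieties. We also prove that, among direct images
  of irreducible homogeneous bundles on arbitrary varieties $G/P$,
  neither the exponent $1/2$ nor the range of $d$ can be improved.
  Applications to resultants and to other varieties are included.
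\end{abstract}

\tableofcontents

\section*{Introduction.}

In this paper we give a new upper bound for the least rank of an
Ulrich bundle on a Veronese variety. Eisenbud and Schreyer \cite{esw}
posed the problem of finding the least rank of an Ulrich sheaf on a
given projective variety, and this number is now called its Ulrich
complexity \cite{bes}. Veronese varieties are a basic case for two
reasons. Their Ulrich bundles express powers of the classical
resultant as determinants, and they convert an Ulrich bundle on any
variety into Ulrich bundles for the multiples of its polarization.

Throughout, the ground field is algebraically closed of characteristic
0, and $d \ge 2$. A vector bundle is {\bf acyclic} if all of its
cohomology groups vanish. A nonzero vector bundle $\EE$ on $\P^n$ is
{\bf Ulrich} for the $d$th Veronese embedding if $\EE(-d), \EE(-2d),
\dots, \EE(-nd)$ are acyclic. We write $\uc(n,d)$ for the least rank
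of such a bundle.

Two general constructions are known. A Schur functor of the
tautological quotient bundle is Ulrich of rank $d^{\binom{n}{2}}$
\cite[Corollary 5.7]{esw}, and the direct image of a suitable line
bundle on $(\P^1)^n$ is Ulrich of rank $n!$ (\cite[Theorem 6.1]{es},
see also \cite{beauville}). In the other direction, if a prime $q$
divides $d$, then the largest power of $q$ dividing $n!$ divides the
rank of every Ulrich bundle \cite[Corollary 5.3]{esw}. So $\uc(n,d)$
grows at least exponentially in $n$ for fixed $d$, and $\uc(n,d) = n!$
when $d$ is divisible by every prime up to $n$. Faenzi and Pretti
\cite{fp} completed the determination of the possible ranks for $n =
3$, and they point out the difficulty of finding ranks below
$n!$. Lopez and Raychaudhury \cite{lr} showed that $\uc(n,d) \ge 4$
for $n \ge 4$. By taking products of low-dimensional examples one can
save a factor $c^n$ over $n!$ for suitable $d$. As far as we know, no
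greater saving was available for any $d$.

Our main result, Theorem~\ref{upperbound}, is that
\[
\uc(n,d) \le \sqrt{n!}\, \exp\big(10\, n \sqrt{\log dn}\,\big)
\]
for all $d$, once $n$ exceeds an absolute constant. The right-hand
side is $(n!)^{1/2+o(1)}$ when $\log d = o(\log^2 n)$, and in
particular when $d$ is bounded by a polynomial in $n$.

The proof occupies Section~\ref{constructionsection}. As in \cite{es},
we push a bundle forward from a product of varieties, each factor
being responsible for some of the $n$ acyclic twists. The difference
is that our factors are partial flag varieties of $\SL_N$ with $N$
close to $\sqrt{n}$. By Weyl's dimension formula, each twist handled
by such a factor saves roughly $\sqrt{n}$ in the rank. For fixed $d$ a
single Grassmannian is enough, with a rescaled version of a bundle of
Costa and Mir\'o-Roig \cite{cm}.

\begin{example} \label{introexample}
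  Let $n = 100$ and $d = 2$. A homogeneous bundle on $\Gr(7,21) \times
  \P^1 \times \P^1$ gives an Ulrich bundle of rank less than
  $10^{121}$ (see Example~\ref{grassmannian}). For comparison, $100!
  > 10^{157}$, and the product of twenty twists of the rank 16 bundle
  on $\P^5$ from \cite{fp} gives a rank greater than $10^{140}$.
\end{example}

When $d$ is large, the dependence on $d$ has to be diluted by using
flags with many steps. Coskun, Costa, Huizenga, Mir\'o-Roig, and Woolf
\cite{cchmw} describe the acyclic twists of a Schur bundle on a flag
variety as the collision times of a system of particles. They prove
that for the minimal polarization and three or more steps, these times
are never distinct consecutive integers, so a single flag variety will
not do. We use their description in Section~\ref{particlesection}. In
Section~\ref{tilingsection} we construct systems whose sets of
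collision times are sparse, but fit together to fill almost all of an
interval.

Section~\ref{optimalitysection} determines the reach of this approach.
Let $\huc(n,d)$ be the least rank of an Ulrich bundle which is the
direct image of an irreducible homogeneous bundle under a finite
surjection $G/P \to \P^n$. Both constructions above are of this kind,
and so is ours. We show in Theorem~\ref{lowerbound} that $\huc(n,d)
\ge n!/(8n)^{n/2}$, and in Theorem~\ref{range} that as $n \to \infty$,
\[
\huc(n,d) = (n!)^{1/2+o(1)} \quad \text{if and only if} \quad \log d =
o(\log^2 n).
\]
These lower bounds do not apply to arbitrary Ulrich bundles, and we do
not determine the order of growth of $\uc(n,d)$ itself. The remaining
gap is the subject of Section~\ref{problemsection}.

Characteristic 0 is needed for Bott's theorem. The bound $n!$, by
contrast, holds in every characteristic.

\section{Background.}

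Section~\ref{productsection} puts the product construction of
Eisenbud and Schreyer in the form that we need.
Section~\ref{bottsection} fixes notation for homogeneous bundles. All
logarithms are natural.

\subsection{Products and direct images.} \label{productsection}

A {\bf triple} $(X, \LL, \EE)$ consists of a smooth connected
projective variety $X$, an ample and globally generated line bundle
$\LL$, and a nonzero vector bundle $\EE$. If $\dim X = m$, its {\bf
  volume} is
\[
\vol(X, \LL, \EE) = \frac{\rank \EE \cdot c_1(\LL)^m}{m!},
\]
which is the leading coefficient of the polynomial $t \mapsto \chi(\EE
\otimes \LL^t)$. A set $T$ of $m$ integers is a {\bf vanishing set}
for the triple if $\EE \otimes \LL^{-t}$ is acyclic for all $t \in
T$. For example, $(\P^1, \OO(1), \OO(t-1))$ has volume 1 and vanishing
set $\{t\}$.

The next lemma is the argument of \cite[Theorem 6.1]{es}, applied to
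arbitrary factors.

\begin{lemma} \label{productlemma}
  Suppose that triples $(X_i, \LL_i, \EE_i)$ have pairwise disjoint
  vanishing sets contained in $\{d, 2d, \dots, nd\}$. Then the $d$th
  Veronese embedding of $\P^n$ has an Ulrich bundle of rank
  \[
  n! \prod_i \vol(X_i, \LL_i, \EE_i).
  \]
\end{lemma}

\begin{proof}
  By adding triples $(\P^1, \OO(1), \OO(t-1))$, we may assume that the
  vanishing sets partition $\{d, \dots, nd\}$. Let $X$ be the product
  of the $X_i$, and let $\LL$ and $\EE$ be the external tensor
  products of the $\LL_i$ and of the $\EE_i$. Then $\dim X = n$. By
  the K\"unneth formula, $\{d, \dots, nd\}$ is a vanishing set for
  $(X, \LL, \EE)$, and the volumes multiply.

  Choose $n+1$ general sections of $\LL$. They have no common zero, so
  they define $\pi \colon X \to \P^n$ with $\pi^* \OO(1) = \LL$. Since
  $\LL$ is ample, $\pi$ is finite of degree $c_1(\LL)^n$, and it is
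  flat because both varieties are smooth. Hence $\pi_* \EE$ is a
  vector bundle of rank $n! \vol(X, \LL, \EE)$. By the projection
  formula, $(\pi_* \EE)(-t)$ has the same cohomology as $\EE \otimes
  \LL^{-t}$, so $\pi_* \EE$ is Ulrich.
\end{proof}

\subsection{Homogeneous bundles.} \label{bottsection}

Let $G$ be a simply connected semisimple group, and let $P$ be a
parabolic subgroup. We always assume that $P$ contains no simple
factor of $G$. Nothing is lost, since such a factor only replaces an
irreducible homogeneous bundle by a direct sum of copies of it.

Let $\Phi$ be the set of positive coroots, let $\Phi_0 \subset \Phi$
consist of those of the Levi subgroup of $P$, and put $\Phi_1 = \Phi
\setminus \Phi_0$. Then $\dim G/P = \#\Phi_1$. If $\rho$ is the sum of
the fundamental weights, then $\pair{\rho}{\alpha} = \hgt \alpha$ is
the height of $\alpha \in \Phi$.

The irreducible homogeneous bundles $\EE_\lambda$ on $G/P$ are indexed
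by the weights $\lambda$ which are nonnegative on $\Phi_0$. We
normalize so that $\EE_\lambda$ has sections exactly when $\lambda$ is
dominant. The ample line bundles are the $\EE_\omega$ with $\omega$
zero on $\Phi_0$ and positive on $\Phi_1$. They are globally
generated, and $\EE_\lambda \otimes \EE_\omega^t = \EE_{\lambda +
  t\omega}$.

\begin{theorem}[Bott] \label{bott}
  The bundle $\EE_\lambda$ is acyclic if and only if $\pair{\lambda +
    \rho}{\alpha} = 0$ for some $\alpha \in \Phi$. In all cases,
  $\chi(\EE_\lambda) = \prod_{\alpha \in \Phi} \pair{\lambda +
    \rho}{\alpha} / \hgt \alpha$.
\end{theorem}

\begin{proof}
  Combine the main theorem of \cite{bott} with Weyl's dimension
  formula.
\end{proof}

We call $(G/P, \EE_\omega, \EE_\lambda)$ a {\bf homogeneous triple},
and we write $\nu = \lambda + \rho$. Theorem~\ref{bott} gives
\begin{align} \label{ratios}
  \EE_\lambda \otimes \EE_\omega^{-t} \text{ is acyclic} \iff t =
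  \frac{\pair{\nu}{\alpha}}{\pair{\omega}{\alpha}} \text{ for some }
  \alpha \in \Phi_1
\end{align}
(compare \cite{fonarev}), and
\begin{align} \label{volume}
  \vol(G/P, \EE_\omega, \EE_\lambda) = \prod_{\alpha \in \Phi_0}
  \frac{\pair{\nu}{\alpha}}{\hgt \alpha} \prod_{\alpha \in \Phi_1}
  \frac{\pair{\omega}{\alpha}}{\hgt \alpha}.
\end{align}
In this language, $\huc(n,d)$ is the minimum of $n! \vol$ over all
homogeneous triples with vanishing set $\{d, \dots, nd\}$. A product
of homogeneous triples is homogeneous, and so are the triples on
$\P^1$. Therefore, applied to homogeneous triples,
Lemma~\ref{productlemma} bounds $\huc(n,d)$. In particular,
\[
\uc(n,d) \le \huc(n,d) \le n!.
\]

\section{Ulrich bundles from flag
  varieties.} \label{constructionsection}

In Section~\ref{particlesection} we attach a homogeneous triple to a
system of particles and bound its volume. In
Section~\ref{tilingsection} we construct systems in the plane whose
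collisions tile. The main theorem is proved in
Section~\ref{boundsection}, and Section~\ref{examplesection} contains
examples.

\subsection{Systems of particles.} \label{particlesection}

Let $s \ge 2$ and $p \ge 1$. A {\bf system of type $(s,p)$} is a
family of integers $x_{g,a}$, where $1 \le g \le s$ and $0 \le a < p$,
such that the $\binom{s}{2} p^2$ numbers
\[
\frac{x_{g,a} - x_{h,b}}{g-h} \qquad (g > h)
\]
are distinct integers. We call them the {\bf collision times}. As in
\cite{cchmw}, one should picture a particle labelled $(g,a)$ whose
position at time $t$ is $x_{g,a} - gt$.

\begin{proposition} \label{systemvolume}
  Let $T$ be the set of collision times of a system of type $(s,p)$,
  and suppose that $T \subseteq \{1, \dots, n\}$. Then there is a
  homogeneous triple with vanishing set $dT$ and volume at most
  \[
  \Big( \frac{e}{p} \, (dn)^{1/(s-1)} \Big)^{\# T}.
  \]
\end{proposition}

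\begin{proof}
  Fix $g$ and $a \ne a'$, and choose $h$ with $|g-h| = 1$. Comparing
  the collisions of $(g,a)$ and $(g,a')$ with $(h,0)$, we see that
  $x_{g,a} - x_{g,a'}$ is a difference of two distinct elements of
  $T$. So $0 < |x_{g,a} - x_{g,a'}| < n$.

  List the $sp$ particles by decreasing $g$, and for equal $g$ by
  decreasing $x_{g,a}$. Take $G = \SL_{sp}$, and let $P$ have $s$
  diagonal blocks of size $p$. The positive coroots are $e_i - e_j$
  for $i<j$, of height $j-i$. Define weights $\omega$ and $\nu$ by
  letting their entries at the place of $(g,a)$ be $g$ and $d
  x_{g,a}$, respectively. Then $\EE_\omega$ is an ample line bundle.
  The entries of $\nu$ strictly decrease within each block, so
  $\lambda = \nu - \rho$ is nonnegative on $\Phi_0$. By
  \eqref{ratios}, the resulting triple has vanishing set $dT$.

  We bound the two products in \eqref{volume}. Each factor of the
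  first is at most $dn$, and the number of factors is
  \[
  s \binom{p}{2} \le \frac{sp^2}{2} = \frac{\#T}{s-1}.
  \]
  In the second, two blocks at distance $\delta \ge 1$ contribute
  \[
  \prod_{i,j=1}^p \frac{\delta}{\delta p + j - i} \le \prod_{i,j=1}^p
  \frac{1}{p-i+1} = \frac{1}{(p!)^p} \le \Big(\frac{e}{p}\Big)^{p^2},
  \]
  because $(j-i)/\delta \ge 1-i$. There are $\binom{s}{2}$ pairs of
  blocks, so the second product is at most $(e/p)^{\#T}$.
\end{proof}

So our task is to cover most of $\{1, \dots, n\}$ by disjoint sets of
collision times, with $s$ large and $p$ as close to $\sqrt{n}$ as
possible.

\subsection{Tiling by collision times.} \label{tilingsection}

It is easier to do this with positions and times in $\Z^2$, and to
project to $\Z$ afterwards. Let $s$ and $p$ be primes with $3 \le s <
p$, and put $\Lambda = \lcm(1, \dots, s-1)$. Define
\[
z_{g,a} = (g^2, g^3) + s \Lambda\, (a, ag) \in \Z^2 \qquad (1 \le g
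\le s,\ 0 \le a < p).
\]
For $g > h$ we get the integer vectors
\begin{align} \label{tau}
  \frac{z_{g,a} - z_{h,b}}{g-h} = (g+h,\ g^2 + gh + h^2) +
  s\,\frac{\Lambda}{g-h}\, (a-b,\ ag - bh).
\end{align}
Let $S \subset \Z^2$ be the set of these vectors. Their coordinates
have absolute value at most
\begin{align} \label{size}
  3s^2 + s^2 \Lambda p \le 2 s^2 \Lambda p.
\end{align}

\begin{lemma} \label{residues}
  The $\binom{s}{2} p^2$ vectors \eqref{tau} are distinct modulo
  $sp$. The translates $S + spw$ for $w \in \Z^2$ are pairwise
  disjoint, and their union consists of exactly $\binom{s}{2}$ cosets
  of $s\Z^2$.
\end{lemma}

\begin{proof}
  Modulo $s$, the vector \eqref{tau} depends only on $g$ and $h$. It
  determines $g+h$ and $gh = (g+h)^2 - (g^2+gh+h^2)$ in the field
  $\Z/s$, and hence determines the pair $\{g,h\}$. So exactly
  $\binom{s}{2}$ classes modulo $s$ occur, one for each pair.

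  Now fix $g > h$. Then \eqref{tau} is an affine function of $(a,b)$
  whose linear part has determinant $s^2 \Lambda^2/(g-h)$. This is
  prime to $p$ since $p > s$. So as $(a,b)$ varies, \eqref{tau} takes
  each value in $(\Z/p)^2$ exactly once. Both statements now follow
  from the Chinese remainder theorem.
\end{proof}

These translates cover a little less than half of $\Z^2$. What they
leave is a union of rescaled copies of $\Z^2$, so we can repeat the
process. A {\bf tile of level $j$} is a set of the form $u + s^j S$
with $u \in \Z^2$.

\begin{lemma} \label{tiling}
  For each $J \ge 0$, there is a family of pairwise disjoint tiles of
  levels $0, \dots, J-1$ such that the uncovered points form
  $\binom{s+1}{2}^J$ cosets of $s^J \Z^2$.
\end{lemma}

\begin{proof}
  For $J = 0$ take the empty family. Given the family for $J$,
  identify each uncovered coset $u + s^J \Z^2$ with $\Z^2$ by $z
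  \mapsto u + s^J z$. The translates in Lemma~\ref{residues} become
  disjoint tiles of level $J$ in this coset, and they leave $s^2 -
  \binom{s}{2} = \binom{s+1}{2}$ cosets of $s^{J+1} \Z^2$ uncovered.
\end{proof}

\begin{lemma} \label{projection}
  Let $\phi \colon \Z^2 \to \Z$ be a homomorphism which is injective
  on the tile $u + s^j S$. Then $\phi(u + s^j S)$ is the set of
  collision times of a system of type $(s,p)$.
\end{lemma}

\begin{proof}
  Put $x_{g,a} = \phi(gu + s^j z_{g,a})$. Then $(x_{g,a} -
  x_{h,b})/(g-h) = \phi(u + s^j \tau)$, where $\tau$ is the vector
  \eqref{tau}. These integers are distinct by Lemma~\ref{residues} and
  the hypothesis on $\phi$.
\end{proof}

\subsection{The upper bound.} \label{boundsection}

We have not tried to optimize the constants in the next theorem.

\begin{theorem} \label{upperbound}
  There is an absolute constant $n_0$ such that for all $n \ge n_0$
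  and all $d \ge 2$,
  \[
  \uc(n,d) \le \huc(n,d) \le \sqrt{n!}\, \exp\big(10\, n \sqrt{\log
    dn}\,\big).
  \]
\end{theorem}

\begin{proof}
  Put $\ell = \sqrt{\log dn}$. If $\ell > \frac{1}{12} \log n$, then
  $\sqrt{n!} \le n^{n/2} \le e^{6n\ell}$, and the bound $\huc(n,d) \le
  n!$ suffices. So we assume that $\ell \le \frac{1}{12} \log n$, that
  is, $e^{3\ell} \le n^{1/4}$. Since $\ell \ge \sqrt{\log n}$, we may
  also assume that $\ell$ exceeds any given absolute constant.

  We first choose the parameters. By Bertrand's postulate, there is a
  prime $s$ with $\ell < s \le 2\ell$. Put $J = \lceil 3 \log \ell
  \rceil$, so that $(2/3)^J \le 1/\ell$. The prime number theorem
  gives $\Lambda \le 4^s \le 16^\ell$. Since $16 < e^3$ and $\log(4
  \ell s^{J+1}) = O(\log^2 \ell)$, we have
  \begin{align} \label{parameters}
    4 \ell s^{J+1} \Lambda \le e^{3\ell}.
  \end{align}
  Put $k = \lfloor \sqrt{n} \rfloor$, and note that $s^J \le n^{1/4}
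  \le k$. Choose a prime $p$ with $\frac{1}{2} k e^{-3\ell} < p \le k
  e^{-3\ell}$. Then
  \begin{align} \label{psize}
    p \ge \tfrac{1}{4} \sqrt{n}\, e^{-3\ell} \ge \tfrac{1}{4} n^{1/4} >
    s.
  \end{align}
  By \eqref{size} and \eqref{parameters}, a tile of level less than
  $J$ has diameter at most $4 s^{J+1} \Lambda p \le k/\ell$ in the
  supremum norm.

  Next we cover most of $\{1, \dots, n\}$. The homomorphism $\phi(y_1,
  y_2) = y_1 + k y_2$ maps the box $Q = \{1, \dots, k\} \times \{0,
  \dots, k-1\}$ bijectively onto $\{1, \dots, k^2\}$. From the family
  in Lemma~\ref{tiling}, keep the tiles contained in $Q$. By
  Lemma~\ref{projection}, their images are pairwise disjoint subsets
  of $\{1, \dots, n\}$, each of which is the set of collision times of
  a system of type $(s,p)$. Let $m$ be the total size of these images.

  We claim that $m \ge n - 9n/\ell$. A coset of $s^J \Z^2$ meets $Q$
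  in at most $(k/s^J + 1)^2 \le 4k^2/s^{2J}$ points. So the number of
  points of $Q$ which lie in no tile of the family is at most
  \[
  4k^2 \Big( \frac{s+1}{2s} \Big)^J \le 4n \Big(\frac{2}{3}\Big)^J \le
  \frac{4n}{\ell}.
  \]
  A point of $Q$ in a discarded tile is within distance $k/\ell$ of
  $\Z^2 \setminus Q$, and there are at most $4k^2/\ell \le 4n/\ell$
  such points. Finally, $n - k^2 \le 2\sqrt{n} \le n/\ell$. This
  proves the claim.

  Now Proposition~\ref{systemvolume} and Lemma~\ref{productlemma} give
  \[
  \log \huc(n,d) \le \log n! - m \log p + m + \frac{m \ell^2}{s-1}.
  \]
  The last two terms add up to at most $n + 2n\ell$. Using the claim,
  the inequality $\log p \le \frac{1}{2} \log n \le \frac{1}{2}
  \ell^2$, and \eqref{psize}, we get
  \[
  m \log p \ge n \log p - \tfrac{9}{2} n \ell \ge \tfrac{1}{2} n \log
  n - \tfrac{15}{2} n \ell - n \log 4.
  \]
  Since $n \log n \ge \log n!$, it follows that
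  \[
  \log \huc(n,d) \le \tfrac{1}{2} \log n! + \tfrac{19}{2} n \ell + (1
  + \log 4) n,
  \]
  which is at most $\frac{1}{2} \log n! + 10 n \ell$ once $\ell \ge
  5$.
\end{proof}

In the next two corollaries, $n \ge n_0$, and $R(n,d)$ denotes the
right-hand side of the inequality in Theorem~\ref{upperbound}.

\begin{corollary}
  For some $r$ with $1 \le r \le R(n,d)$, the $r$th power of the
  resultant of $n+1$ forms of degree $d$ in $n+1$ variables is the
  determinant of a square matrix of size $r d^n$ whose entries are
  linear in the Pl\"ucker coordinates of the forms.
\end{corollary}

\begin{proof}
  By \cite[Theorems 0.2 and 0.3]{esw}, an Ulrich sheaf of rank $r$ on
  a variety expresses the $r$th power of its Chow form as the
  determinant of a matrix of linear forms in the Pl\"ucker
  coordinates. The Chow form of the Veronese variety is the resultant,
  and it has degree $d^n$ in these coordinates.
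\end{proof}

\begin{corollary}
  If an embedded projective variety $X$ of dimension $n$ has an Ulrich
  bundle of rank $r$, then its $d$th Veronese reembedding has an
  Ulrich bundle of rank at most $r R(n,d)$.
\end{corollary}

\begin{proof}
  Let $\FF$ be the given bundle, let $\pi \colon X \to \P^n$ be a
  finite linear projection, and let $\EE$ be Ulrich for the $d$th
  Veronese embedding of $\P^n$. Then $\FF \otimes \pi^* \EE$ is Ulrich
  for $\OO_X(d)$ by \cite[Proposition 5.4]{esw}.
\end{proof}

\subsection{Examples.} \label{examplesection}

\begin{example}
  Let $s = 3$ and $p = 5$. The first summand of \eqref{tau} is
  $(3,7)$, $(4,13)$, or $(5,19)$. The set $S$ has 75 elements, and its
  translates by $15\Z^2$ partition the set of vectors whose second
  coordinate is congruent to 1 modulo 3. The corresponding variety
  consists of the flags $V_5 \subset V_{10}$ in a 15-dimensional
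  vector space, and it has dimension 75.
\end{example}

\begin{example} \label{grassmannian}
  For fixed $d$ no tiling is needed, and the rank has a closed
  form. Suppose that $kl \le n$. On the Grassmannian $\Gr(l, k+l)$ of
  $l$-dimensional subspaces of a $(k+l)$-dimensional space, take
  \[
  \omega = (1^l, 0^k), \qquad \nu = d \cdot (lk, \dots, 2k, k;\ k-1,
  \dots, 1, 0).
  \]
  Setting $d = 1$ would give the smallest of the Ulrich bundles
  classified in \cite{cm}. The ratios in \eqref{ratios} are $d(jk -
  i)$ for $1 \le j \le l$ and $0 \le i < k$, so the vanishing set is
  $\{d, 2d, \dots, kld\}$. By \eqref{volume} and
  Lemma~\ref{productlemma}, there is an Ulrich bundle of rank
  \[
  n! \cdot \frac{d^{\binom{k}{2}} (dk)^{\binom{l}{2}}}{\prod_{i=1}^k
    \prod_{j=1}^l (i+j-1)}.
  \]
  For $k = l = 1$ this is $n!$, and for $(k,l) = (n,1)$ it is
  $d^{\binom{n}{2}}$. So the two classical ranks occur at the ends of
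  a single family. The denominator is at least $(k!)^l$, so for fixed
  $d$ the choice $k = \lfloor n^{1/2} (\log n)^{1/4} \rfloor$ and $l =
  \lfloor n/k \rfloor$ gives rank at most $\sqrt{n!} \exp(O(n
  \sqrt{\log n}))$. Example~\ref{introexample} is the case $n = 100$,
  $d = 2$, $k = 14$, $l = 7$.
\end{example}

\section{Optimality among homogeneous
  constructions.} \label{optimalitysection}

In Section~\ref{exponentsection} we show that no homogeneous triple
gives an exponent below $1/2$. In Section~\ref{rangesection} we find
the values of $d$ for which $1/2$ is attained. Throughout, $(G/P,
\EE_\omega, \EE_\lambda)$ is a homogeneous triple with vanishing set
$\{d, \dots, nd\}$ for which $n! \vol = \huc(n,d)$. Since $\#\Phi_1 =
n$, it follows from \eqref{ratios} that
\begin{align} \label{bijection}
  \alpha \mapsto \pair{\nu}{\alpha} / \pair{\omega}{\alpha} \quad
  \text{is a bijection from $\Phi_1$ to $\{d, 2d, \dots, nd\}$.}
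\end{align}

\subsection{The exponent.} \label{exponentsection}

The volume \eqref{volume} can only be small if the heights are
large. Heights much larger than $\sqrt{n}$ require a large Levi
subgroup, and the following lemma shows that each of its positive
coroots costs a factor of at least $d$.

\begin{lemma} \label{levi}
  For all $\beta \in \Phi_0$ we have $\pair{\nu}{\beta} \ge d \hgt
  \beta$.
\end{lemma}

\begin{proof}
  By additivity, we may assume that $\beta$ is simple. As $P$ contains
  no simple factor of $G$, there is a path $\beta, \beta_1, \dots,
  \beta_j$ of distinct vertices in the Dynkin diagram with $\beta_j
  \in \Phi_1$. Then $\alpha = \beta_1 + \cdots + \beta_j$ and $\alpha
  + \beta$ are coroots in $\Phi_1$, and $\omega$ takes the same value
  $c \ge 1$ on both. By \eqref{bijection}, $\pair{\nu}{\beta}/c \in
  d\Z$. Since $\pair{\nu}{\beta} > 0$, we get $\pair{\nu}{\beta} \ge
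  d$.
\end{proof}

Write $G$ as a product of simple groups $G_i$. The triple is then a
product of homogeneous triples, whose volumes we denote by
$\vol_i$. Let $n_i$ and $m_i$ be the numbers of coroots of $G_i$ in
$\Phi_1$ and $\Phi_0$, so that $n = \sum_i n_i$. Let $W_i \ge 0$ be
the sum of $\log \pair{\omega}{\alpha}$ over the coroots $\alpha \in
\Phi_1$ of $G_i$.

\begin{lemma} \label{factorbound}
  We have $\log \vol_i \ge m_i (\log d - \tfrac{1}{2}) + W_i -
  \tfrac{1}{2} n_i \log(8 n_i)$.
\end{lemma}

\begin{proof}
  Let $N$ be the rank of $G_i$ and $h$ its Coxeter number. All heights
  are less than $h$, we have $n_i + m_i = Nh/2$, and $h \le 4N$ by the
  classification (see \cite[Ch.~VI and the plates]{bourbaki}). So $h^2
  \le 8(n_i + m_i)$, and
  \[
  n_i \log h \le \tfrac{1}{2} n_i \log(8 n_i) + \tfrac{1}{2} n_i
  \log(1 + m_i/n_i) \le \tfrac{1}{2} n_i \log(8n_i) + \tfrac{1}{2}
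  m_i.
  \]
  On the other hand, $\log \vol_i \ge m_i \log d + W_i - n_i \log h$
  by \eqref{volume} and Lemma~\ref{levi}.
\end{proof}

\begin{theorem} \label{lowerbound}
  For all $n \ge 1$ and $d \ge 2$,
  \[
  \huc(n,d) \ge \frac{n!}{(8n)^{n/2}} \ge \frac{\sqrt{n!}}{(8e)^{n/2}}.
  \]
\end{theorem}

\begin{proof}
  Since $\log d > \frac{1}{2}$, Lemma~\ref{factorbound} gives $\vol_i
  \ge (8n)^{-n_i/2}$. Multiplying over $i$ proves the first
  inequality, and the second follows from $n! \ge (n/e)^n$.
\end{proof}

\subsection{The range of degrees.} \label{rangesection}

In the proof of Theorem~\ref{upperbound}, the number of blocks is
limited by the factor $\Lambda = \lcm(1, \dots, s-1)$, which makes the
collision times integral. We now show that a loss of this kind is
unavoidable.

\begin{theorem} \label{range}
  Let $d = d(n) \ge 2$. As $n \to \infty$, we have $\huc(n,d) =
  (n!)^{1/2+o(1)}$ if and only if $\log d = o(\log^2 n)$.
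\end{theorem}

\begin{proof}
  If $\log d = o(\log^2 n)$, the estimate follows from
  Theorems~\ref{upperbound} and~\ref{lowerbound}. For the converse,
  suppose that along a sequence of $n$ tending to infinity we have
  both $\huc(n,d) = (n!)^{1/2+o(1)}$ and $\log d \ge \kappa \log^2 n$,
  where $\kappa > 0$ is fixed. We derive a contradiction.

  The first assumption says that $\sum_i \log \vol_i = -(\frac{1}{2} +
  o(1)) n \log n$. Choose $i$ minimizing $(\log \vol_i)/n_i$. Then
  Lemma~\ref{factorbound} gives
  \[
  m_i (\log d - \tfrac{1}{2}) + W_i + \tfrac{1}{2} n_i \log (n/n_i)
  \le o(n_i \log n).
  \]
  All three terms on the left are nonnegative. If $N$ is the rank of
  $G_i$, then $n_i \le 2N^2$ by the proof of Lemma~\ref{factorbound},
  so
  \begin{align} \label{asymptotics}
    N^2 \ge n^{1-o(1)}, \qquad m_i = o(N^2/\log n), \qquad W_i = o(N^2
    \log n).
  \end{align}

  For large $n$ the group $G_i$ is classical, so its Dynkin diagram
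  contains a subdiagram of type $\mathrm{A}_{N-1}$. Write the
  corresponding coroots as $e_a - e_b$ with $1 \le a, b \le N$, and
  choose integers $x_a$ and $v_a$ such that
  \[
  \pair{\nu}{e_a - e_b} = x_a - x_b, \qquad \pair{\omega}{e_a - e_b} =
  v_a - v_b.
  \]
  By \eqref{bijection}, the ratios $(x_a - x_b)/(v_a - v_b)$, taken
  over unordered pairs with $v_a \ne v_b$, are distinct elements of
  $\{d, \dots, nd\}$. Call $B(a) = \{c \mid v_c = v_a\}$ the {\bf
    block} of $a$. We will find two large blocks with too few
  available differences between them.

  Choose $a$ and $b$ independently and uniformly from $\{1, \dots,
  N\}$. By \eqref{asymptotics},
  \begin{align} \label{probabilities}
    \mu := \Pr(v_a = v_b) \le \frac{N + 2m_i}{N^2} = o\Big(
    \frac{1}{\log n} \Big), \qquad \Pr\big(|v_a - v_b| > n^{1/10}\big)
    \le \frac{20 W_i}{N^2 \log n} = o(1).
  \end{align}
  Fixing a suitable $b$ in the second estimate shows that all but
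  $o(N)$ indices lie in a union of at most $2n^{1/10} + 1$
  blocks. Among these blocks, the ones of size less than $N n^{-1/5}$
  contain $o(N)$ indices in total. So with probability $1 - o(1)$,
  \begin{align} \label{bigblocks}
    \#B(a) \cdot \#B(b) \ge N^2 n^{-2/5} \ge n^{1/2}.
  \end{align}

  Say that a prime $q$ is {\bf good} for $a$ if there is an index $c
  \notin B(a)$ with $v_c \equiv v_a \pmod q$. In this case $x_{a'} -
  x_c \in (v_a - v_c) d\Z$ for all $a' \in B(a)$, so
  \begin{align} \label{congruence}
    x_{a'} \equiv x_a \pmod{qd} \qquad (a' \in B(a)).
  \end{align}
  The indices for which $q$ is not good fill at most $q$ blocks, one
  for each residue class modulo $q$. The squares of the sizes of all
  blocks add up to $\mu N^2$, so by the Cauchy--Schwarz inequality,
  the probability that $q$ is not good for $a$ is at most
  $\sqrt{q\mu}$. This is $o(1)$ uniformly for $q \le \log n$. Let
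  $\Pi$ be the product of the primes $q \le \log n$ which are good for
  both $a$ and $b$. The prime number theorem says that $\sum_{q \le
    \log n} \log q \sim \log n$, and the expected contribution of the
  primes not dividing $\Pi$ is $o(\log n)$. By Markov's inequality,
  $\Pi \ge n^{9/10}$ with probability $1 - o(1)$.

  Hence for large $n$ there exist $a$ and $b$ which satisfy
  \eqref{bigblocks}, $0 < |v_a - v_b| \le n^{1/10}$, and $\Pi \ge
  n^{9/10}$. Consider the numbers $(x_{a'} - x_{b'})/d$ for $a' \in
  B(a)$ and $b' \in B(b)$. They are distinct elements of $(v_a - v_b)
  \cdot \{1, \dots, n\}$, so they lie in an interval of length
  $n^{11/10}$. By \eqref{congruence}, they are all congruent modulo
  $\Pi$. So there are at most $n^{1/5} + 1$ of them, contradicting
  \eqref{bigblocks}.
\end{proof}

\section{Toward the exact order of growth.} \label{problemsection}

Fix $d$, and let $q$ be a prime divisor of $d$. The divisibility
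condition of \cite[Corollary 5.3]{esw} and Theorem~\ref{upperbound}
give
\[
q^{\,n/(q-1) - O(\log n)} \le \uc(n,d) \le (n!)^{1/2 + o(1)}.
\]
We do not know which side is closer to the truth.

\begin{problem} \label{exponentialproblem}
  For fixed $d$, is $\uc(n,d)$ bounded above by an exponential
  function of $n$?
\end{problem}

By Theorem~\ref{lowerbound}, an affirmative answer would require
bundles which are not direct images of irreducible homogeneous
bundles. For $d = 2$, integrality of the Hilbert polynomial does not
rule them out.

\begin{remark}
  An Ulrich bundle of rank $2^n$ for the quadratic Veronese embedding
  would have Hilbert polynomial
  \[
  \frac{2^n}{n!} \prod_{j=1}^n (t + 2j) = 4^n \binom{t/2 + n}{n}.
  \]
  This is the coefficient of $z^n$ in $(1-4z)^{-(t+2)/2}$. It is an
  integer for every $t \in \Z$, because $(1-4z)^{-1/2}$ has integer
  coefficients and constant term 1.
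\end{remark}

\begin{thebibliography}{CCHMW}

\bibitem[Bea]{beauville} Arnaud Beauville, An introduction to Ulrich
  bundles, {\it Eur. J. Math.} {\bf 4} (2018), 26--36.

\bibitem[BES]{bes} Markus Bl\"aser, David Eisenbud, and Frank-Olaf
  Schreyer, Ulrich complexity, {\it Differential Geom. Appl.} {\bf 55}
  (2017), 128--145.

\bibitem[Bot]{bott} Raoul Bott, Homogeneous vector bundles, {\it
    Ann. of Math. (2)} {\bf 66} (1957), 203--248.

\bibitem[Bou]{bourbaki} Nicolas Bourbaki, {\it Lie Groups and Lie
    Algebras, Chapters 4--6}, Springer, Berlin, 2002.

\bibitem[CCHMW]{cchmw} Izzet Coskun, Laura Costa, Jack Huizenga, Rosa
  Maria Mir\'o-Roig, and Matthew Woolf, Ulrich Schur bundles on flag
  varieties, {\it J. Algebra} {\bf 474} (2017), 49--96.

\bibitem[CM]{cm} Laura Costa and Rosa Maria Mir\'o-Roig,
  $\mathrm{GL}(V)$-invariant Ulrich bundles on Grassmannians, {\it
    Math. Ann.} {\bf 361} (2015), 443--457, \arxiv{1407.2779}.

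\bibitem[ES1]{esw} David Eisenbud and Frank-Olaf Schreyer, Resultants
  and Chow forms via exterior syzygies, with an appendix by Jerzy
  Weyman, {\it J. Amer. Math. Soc.} {\bf 16} (2003), 537--579,
  \arxiv{math/0111040}.

\bibitem[ES2]{es} David Eisenbud and Frank-Olaf Schreyer, Betti
  numbers of graded modules and cohomology of vector bundles, {\it
    J. Amer. Math. Soc.} {\bf 22} (2009), 859--888.

\bibitem[FP]{fp} Daniele Faenzi and Victor Pretti, Ulrich ranks of
  Veronese varieties and equivariant instantons, \arxiv{2405.12574}.

\bibitem[Fon]{fonarev} Anton Fonarev, Irreducible Ulrich bundles on
  isotropic Grassmannians, \arxiv{1604.01612}.

\bibitem[LR]{lr} Angelo Felice Lopez and Debaditya Raychaudhury,
  Non-existence of low rank Ulrich bundles on Veronese varieties,
  \arxiv{2406.08162}.

\end{thebibliography}

\end{document}
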